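\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bN}{\mathbf N}
\newcommand{\sP}{\mathsf P}
\newcommand{\sn}{\mathsf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\esslim}{ess\,lim}

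\begin{document}
\setcounter{tocdepth}{3}

\title[Maximal translations and singular integrals]
{Maximal translations, almost everywhere convergence and singular integrals with variable kernels in the Dunkl setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B25; Secondary 42B20, 43A32, 33C52}
\keywords{Dunkl translation, maximal operator, singular integral with variable kernel, almost everywhere convergence, intertwining measure}

\begin{abstract}
The aim of this paper is to control all Dunkl translates $\tau_yf(x)$ of a function simultaneously. To an irreducible root system with a positive multiplicity $\kappa$ we attach an explicit exponent $p_\kappa$. We prove that $\sup_{y\in\R^N}|\tau_yf|$ is bounded on $L^2$ if and only if $p_\kappa<2$. The same condition is the criterion for the $L^2$ boundedness of the supremum of all dyadically homogeneous singular integrals whose kernels satisfy only the size and cancellation conditions. For $1<p<\infty$ we prove that $\tau_yf\to f$ almost everywhere as $y\to0$, for every $f\in L^p$, if and only if $p>p_\kappa$. As applications, when $p_\kappa<2$ we obtain the $L^2$ boundedness of singular integrals with merely integrable variable kernels, and of Hilbert transforms along arbitrary measurable vector fields. The main new tool is a single integrable function which controls all of R\"osler's representing measures in the sharp range of exponents.
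\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

In Euclidean harmonic analysis the supremum of all translates of a function is its $L^\infty$ norm. Translates must therefore be averaged before they can be estimated pointwise, and this is one reason why maximal functions and singular integrals need hypotheses of smoothness, curvature or higher integrability. In this paper we show that the Dunkl setting is different. The reflection group supplies the averaging, and the supremum of \emph{all} Dunkl translates can be a bounded operator. We determine exactly when this happens on $L^2$, and exactly for which $1<p<\infty$ the Dunkl translates of every $L^p$ function converge almost everywhere. Both answers are given by one exponent, which can be read off from the reflecting hyperplanes.

We first describe the background and then state the results.

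\subsection{Background and questions in the Dunkl setting}

Let $R$ be a reduced root system in $\R^N$, not necessarily crystallographic, with $\|\alpha\|^2=2$ for all $\alpha\in R$. Fix a positive subsystem $R_+$. The reflections $\sigma_\alpha x=x-\ip{\alpha}{x}\alpha$ generate a finite group $G$. \emph{Throughout the paper $R$ is irreducible and spans $\R^N$, and $\kappa:R\to(0,\infty)$ is $G$-invariant.} Put
\[
\kappa_0=\min_R\kappa,\qquad \bN=N+\sum_{\alpha\in R}\kappa(\alpha),\qquad
d\omega(x)=\prod_{\alpha\in R}|\ip{\alpha}{x}|^{\kappa(\alpha)}dx .
\]
The Dunkl operators \cite{D} are
\[
T_\eta f(x)=\partial_\eta f(x)+\sum_{\alpha\in R_+}\kappa(\alpha)\ip{\alpha}{\eta}
\frac{f(x)-f(\sigma_\alpha x)}{\ip{\alpha}{x}} .
\]
The Dunkl kernel $E(x,z)=E(z,x)$ is the entire function with $T_\eta E(\cdot,z)=\ip{\eta}{z}E(\cdot,z)$ and $E(0,z)=1$. With a suitable constant $c$, the Dunkl transform $\mathcal Ff(\xi)=c\int f(x)E(x,-i\xi)d\omega(x)$ is unitary on $L^2(\omega)$ and is an automorphism of the Schwartz space \cite{J}. We write $m(D)f=\mathcal F^{-1}(m\mathcal Ff)$. The Dunkl translation is
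\[
\tau_y=E(y,iD),\qquad y\in\R^N .
\]
For $\kappa=0$ this would be $f\mapsto f(\cdot+y)$. R\"osler \cite{R2} proved that
\begin{equation}\label{rosler}
E(y,z)=\int_{\R^N} e^{\ip{\eta}{z}}d\mu_y(\eta)
\end{equation}
for a unique probability measure $\mu_y$ supported in $\{\|\eta\|\le\|y\|\}$. For $t>0$, the measure $\mu_{ty}$ is the image of $\mu_y$ under $\eta\mapsto t\eta$.

The operator $\tau_y$ is not positive and has no explicit formula in general, so the real variable theory has been built on its averages. Radial averages are positive \cite{R3}. The corresponding maximal functions over balls and spheres were studied by Thangavelu and Xu \cite{TX} and by Jemai \cite{Je}. Dziuba\'nski and Hejna treated singular convolutions with smooth kernels \cite{DH2} and H\"ormander multipliers \cite{DH1}; the Sobolev threshold $\bN/2$ for the latter was reached by Chang, Li, Wen and Wu \cite{CLWW}. Beyond convolutions, Tan, Han, Han, Lee and Li \cite{THHLL} developed a Calder\'on--Zygmund theory, with a $T1$ theorem and Hardy spaces, for kernels which are H\"older continuous in both variables. Their paper, which is our starting point, stresses how little is understood about $\tau_y$ itself.

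Pointwise results without averaging are known in rank one. There the even part of $\tau_y$ is the Hankel translation, and its maximal operator is studied in \cite{CNR,NRS} by means of explicit kernels. We know of no such result for an irreducible root system of higher rank. As for the measures $\mu_y$, Langen \cite{L} proved that they have $L^2$ densities for regular $y$ and $\kappa>1/2$. Absolute continuity in general was proved by Jiang, Jing, Liu and Wang \cite{JJLW}, and was extended to complex multiplicities by Youssfi \cite{Y}.

This leads to two questions. Does $\tau_yf(x)$ converge to $f(x)$ almost everywhere as $y\to0$, with no averaging in $y$? Is there a criterion for the $L^2$ boundedness of singular integrals whose kernels have no regularity in either variable? We answer both.

\subsection{Statement of main results}

\subsubsection{The critical exponent}

A \emph{flat} is an intersection of hyperplanes $\alpha^\perp$, $\alpha\in R$. The whole space is also a flat. We write $\pi_X$ for the orthogonal projection onto a subspace $X$.

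\begin{definition}
For two flats $X$ and $Y$ let
\[
r(X,Y)=\dim\pi_X(Y),\qquad
\kappa(X,Y)=\sum_{\alpha\in R_+:\ \alpha\not\perp X,\ \alpha\not\perp Y}\kappa(\alpha).
\]
The \emph{critical exponent} is
\[
p_\kappa=\max\Big\{\frac{r(X,Y)}{\kappa(X,Y)}:\ X,Y\text{ nonzero flats}\Big\}.
\]
\end{definition}

\begin{proposition}\label{values}
For nonzero flats we have $\kappa(X,Y)\ge\kappa_0$. Moreover,
\[
\frac{2N}{\bN-N}\le p_\kappa\le\frac1{\kappa_0}.
\]
The upper bound is attained for $R=A_N$. The lower bound is attained, for every $\kappa$, if each $G$-orbit in $R$ contains an orthogonal basis of $\R^N$. This is the case for $B_{2n}$, $D_{2n}$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$ and $I_2(4n)$.
\end{proposition}

\subsubsection{Maximal translations and the criterion for $L^2$ boundedness}

Let $\A=\{y:1\le\|y\|\le2\}$. Let $\mathcal N$ be the set of all complex measures $\nu$ on $\A$ which satisfy the size and cancellation conditions
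\[
|\nu|(\A)\le1,\qquad \nu(\A)=0 .
\]

\begin{definition}\label{ops}
For a Schwartz function $f$, the \emph{maximal translation} and the \emph{universal maximal singular integral} of $f$ are
\[
\tau_*f(x)=\sup_{y\in\R^N}|\tau_yf(x)|,\qquad
\mathcal T_*f(x)=\sup_{\nu\in\mathcal N}\ \sup_{a\le b}
\Big|\sum_{j=a}^b\int_\A\tau_{2^jy}f(x)\,d\nu(y)\Big| ,
\]
where $a,b\in\Z$.
\end{definition}

The measure $\nu$ may be singular, and it may be chosen anew at each point $x$. Boundedness of these operators always means a norm inequality for Schwartz functions.

\begin{theorem}\label{global}
The following statements are equivalent:
\begin{itemize}
\item[(a)] $p_\kappa<2$;
\item[(b)] $\tau_*$ is bounded on $L^2(\omega)$;
\item[(c)] $\mathcal T_*$ is bounded on $L^2(\omega)$.
\end{itemize}
If they hold, both operators are bounded on $L^p(\omega)$ for all $p$ in an open interval $I$ containing $2$.
\end{theorem}

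For the symmetric groups the criterion is $\kappa>1/2$. For the root systems listed at the end of Proposition \ref{values} it is $\bN>2N$; for $E_8$ this means $\kappa>1/30$.

\begin{corollary}\label{cor}
Let $p_\kappa<2$, $p\in I$ and $f\in L^p(\omega)$. The translates of $f$ have representatives such that, for almost every $x$, the function $y\mapsto\tau_yf(x)$ is continuous on $\R^N$ and vanishes at infinity. Moreover, the following expressions exist almost everywhere and define bounded operators on $L^p(\omega)$.
\begin{itemize}
\item[(i)] The singular integral
\[
\mathrm{p.v.}\int_{\R^N}\frac{\Omega(x,y)}{\|y\|^{\bN}}\,\tau_yf(x)\,d\omega(y),
\]
where $\Omega$ is measurable and homogeneous of degree $0$ in $y$, and satisfies
\[
\sup_x\int_\A|\Omega(x,y)|d\omega(y)<\infty,\qquad \int_\A\Omega(x,y)d\omega(y)=0 .
\]
\item[(ii)] The Hilbert transform and the maximal function
\[
\mathrm{p.v.}\int_\R\tau_{tv(x)}f(x)\frac{dt}t,\qquad
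\sup_{r>0}\frac1{2r}\int_{-r}^r|\tau_{tv(x)}f(x)|\,dt
\]
along any measurable unit vector field $v$.
\end{itemize}
\end{corollary}

Here principal values are taken at $0$ and at $\infty$. Both assertions fail for $\kappa=0$ and $N\ge2$. The classical $L^2$ theorem of Calder\'on and Zygmund \cite{CZ} requires $\Omega(x,\cdot)\in L^q$ with $q>2(N-1)/N$. The problems of Zygmund and Stein on vector fields are posed for Lipschitz fields, because measurable fields admit counterexamples; see \cite{LL}.

\subsubsection{Almost everywhere convergence on $L^p$}

The next theorem has content for every positive multiplicity, however small. Let $\delta(x)$ be the distance from $x$ to the union of the reflecting hyperplanes. Define $\tau_*^{\loc}$ and $\mathcal T_*^{\loc}$ as in Definition \ref{ops}, with the restrictions $\|y\|\le\delta(x)/10$ and $2^{b+1}\le\delta(x)/10$, respectively. We show in Section \ref{compare} that, for $1\le p<\infty$, the map $f\mapsto\tau_yf(x)$ extends continuously from $L^p(\omega)$ to $L^p_{\loc}(\mathcal D)$, where
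\[
\mathcal D=\{(x,y):\|y\|<\delta(x)/10\}.
\]
This gives a meaning to statement (d) below.

\begin{theorem}\label{local}
For $1<p<\infty$ the following statements are equivalent:
\begin{itemize}
\item[(a)] $p>p_\kappa$;
\item[(b)] $\tau_*^{\loc}$ is bounded on $L^p(\omega)$;
\item[(c)] $\mathcal T_*^{\loc}$ is bounded on $L^p(\omega)$;
\item[(d)] for every $f\in L^p(\omega)$ we have $\esslim_{y\to0}\tau_yf(x)=f(x)$ for almost every $x$.
\end{itemize}
If $p_\kappa<1$, then $\tau_*^{\loc}$ is of weak type $(1,1)$ and {\rm(d)} holds for $p=1$. If $p_\kappa>1$, then {\rm(d)} fails for $p=1$.
\end{theorem}

\subsubsection{A common majorant for R\"osler's measures}

Both theorems rest on the following estimate.

\begin{theorem}\label{major}
Let $1\le p<\infty$ and $p>p_\kappa$. There are $\varepsilon>0$ and a nonnegative $\Phi\in L^1(dx)$, supported in $B(0,3)$, such that
\begin{equation}\label{dom}
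\sup_{y\in\A}\int|F|\,d\mu_y\le\Big(\int|F(\eta)|^p\,\Phi(\eta)\,d\eta\Big)^{1/p}
\end{equation}
for every Borel function $F$. Moreover, for $y\in\A$ the measure $\mu_y$ has a density $\rho_y$, and
\begin{equation}\label{smooth}
\|\Phi(\cdot+h)-\Phi\|_{L^1(dx)}+\sup_{y\in\A}\|\rho_y(\cdot+h)-\rho_y\|_{L^1(dx)}\le C\|h\|^\varepsilon .
\end{equation}
\end{theorem}

The point is that $\Phi$ does not depend on $y$, even when $y$ approaches or lies on the walls. Roughly speaking, $\kappa(X,Y)$ measures the singularity of $\mu_y$, $y\in Y$, in the directions of $X$, and $r(X,Y)$ is the number of directions in which this singularity moves with $y$.

Section 2 contains the proofs of Proposition \ref{values} and Theorem \ref{major}, together with a matching lower bound. In Section 3 we combine Theorem \ref{major} with a Littlewood--Paley decomposition. Theorems \ref{local} and \ref{global} and Corollary \ref{cor} are proved in Section 4.

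We close this section with remarks on the method and on the scope of the results. We use the representation of $\mu_y$ by a chain of random reflections from \cite{JJLW}, which has an algebraic precursor in \cite{DDY}. The idea of producing a density by varying the jump times is also from \cite{JJLW}, and paths are sorted by their affine span in \cite{Y}. The new steps are the exact multiscale formula of Lemma \ref{hazard} and the covering estimate of Lemma \ref{cover}, which together produce $p_\kappa$. The summation in Section 3 follows the general scheme of \cite{DR}.

We do not determine the full range of $p$ for the untruncated operator $\tau_*$. That range can be smaller than $(p_\kappa,\infty)$. For $N=1$ and $\kappa=1$ we have $p_\kappa=1$, but on even functions $\tau_*$ dominates the radial spherical maximal operator of $\R^3$, which is unbounded for $p\le3/2$ \cite{S2}. We also leave the case $p=p_\kappa=1$ undecided. The boundedness of $\tau_y$ on $L^1(\omega)$ is neither used nor proved here.

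Below, $\lesssim$ and $\sim$ allow constants depending on $R$, $\kappa$ and fixed exponents, and $|\cdot|$ applied to a set is Lebesgue measure.

\section{The Critical Exponent and Estimates for R\"osler's Measures}

\subsection{The critical exponent}

\begin{proof}[{\bf Proof of Proposition \ref{values}}]
Take nonzero $x\in X$ and $y\in Y$, and let $R'=\{\alpha\in R:\ip{\alpha}{x}\ne0\}$. A reflection in a root of $R'$ preserves $\spn R'$. Every other reflection fixes $x$ and hence permutes $R'$. By irreducibility $R'$ spans $\R^N$. Thus some root is orthogonal to neither $x$ nor $y$, and $\kappa(X,Y)\ge\kappa_0$.

The number $r(X,Y)$ is the rank of the bilinear form $\ip{x}{y}$ on $X\times Y$. By irreducibility this form is a multiple of $\sum_{\alpha\in R_+}\ip{\alpha}{x}\ip{\alpha}{y}$. Only the roots counted in $\kappa(X,Y)$ contribute, and each contributes a form of rank one. Hence $\kappa(X,Y)\ge\kappa_0\,r(X,Y)$, which is the upper bound. The choice $X=Y=\R^N$ gives the lower bound.

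Realize $A_N$ in the hyperplane $\sum x_i=0$ of $\R^{N+1}$, and let $X$ and $Y$ be the lines through the projections of $e_1$ and $e_2$. These flats are not orthogonal, and only the root $e_1-e_2$ is counted. So $p_\kappa=1/\kappa$.

Finally, suppose that an orbit $R_1\subset R$ contains an orthogonal basis $\beta_1,\dots,\beta_N$. For each $g\in G$ we have $2\ip{x}{y}=\sum_i\ip{g\beta_i}{x}\ip{g\beta_i}{y}$. Therefore at least $r(X,Y)$ of the roots $g\beta_i$ are orthogonal to neither $X$ nor $Y$. Averaging over $g$, we see that the proportion of such roots in $R_1$ is at least $r(X,Y)/N$. If this holds for each orbit, then $\kappa(X,Y)\ge r(X,Y)(\bN-N)/(2N)$. The required bases are evident for $B_{2n}$, $D_{2n}$ and $I_2(4n)$, and both orbits of $F_4$ are of type $D_4$. For $E_7$, $E_8$, $H_3$ and $H_4$ there is one orbit, and $-\mathrm{Id}\in G$ is a product of reflections in $N$ orthogonal roots.
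\end{proof}

\subsection{The reflection chain and flags}

Let $(t_j,\alpha_j)_{j\ge1}$, with $t_1<t_2<\cdots$, be a Poisson process on $(0,\infty)\times R_+$ in which the root $\alpha$ occurs at rate $\kappa(\alpha)$. Given $y\in\R^N$, put $t_0=0$, $y_0=y$, $y_j=\sigma_{\alpha_j}y_{j-1}$, and $y(t)=y_j$ for $t_j\le t<t_{j+1}$. Define
\begin{equation}\label{Z}
Z=\int_0^\infty e^{-t}y(t)\,dt=y-\sum_{j\ge1}e^{-t_j}c_j\alpha_j,\qquad c_j=\ip{\alpha_j}{y_{j-1}} .
\end{equation}

\begin{lemma}[{\cite[Theorem 1.1]{JJLW}}]\label{chain}
The law of $Z$ is $\mu_y$.
\end{lemma}

\begin{proof}
We recall the short argument. The eigenvalue equation for $T_v$ shows that $u(t,v)=E(e^{-t}v,z)$ satisfies
\[
\partial_tu(t,v)+\sum_{\alpha\in R_+}\kappa(\alpha)\big[u(t,\sigma_\alpha v)-u(t,v)\big]+e^{-t}\ip{v}{z}u(t,v)=0 .
\]
Hence $\exp\big(\int_0^te^{-s}\ip{y(s)}{z}ds\big)\,u(t,y(t))$ is a bounded martingale. Letting $t\to\infty$ gives $E(y,z)=\EE e^{\ip{Z}{z}}$.
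\end{proof}

From now until the end of Section \ref{majorant} we assume $y\in\A$. We first measure the size of the terms in \eqref{Z}. For $v\in\A$ and integers $u\ge0$ put
\[
V_u(v)=\spn\{\alpha\in R:|\ip{\alpha}{v}|\le3e^{-u}\},\qquad
s_v(\alpha)=\sup\{u:\alpha\in V_u(v)\}\in\{0,1,\dots,\infty\}.
\]
These spaces decrease, $V_0(v)=\R^N$, and $s_{gv}(g\alpha)=s_v(\alpha)$ for $g\in G$. Since there are only finitely many linearly independent sets of roots,
\begin{equation}\label{scale}
\|\pi_{V_u(v)}v\|\lesssim e^{-u},\qquad\text{and hence}\qquad|\ip{\alpha}{v}|\sim e^{-s_v(\alpha)} .
\end{equation}
The \emph{level} of the $j$-th jump is $u_j=\lfloor t_j\rfloor+s_{y_{j-1}}(\alpha_j)$. Thus
\begin{equation}\label{level}
e^{-t_j}|c_j|\sim e^{-u_j}.
\end{equation}

A \emph{flag} is an increasing sequence $\sP=(P_u)_{u\ge0}$ of subspaces spanned by roots, the zero space being allowed, with $P_u=\R^N$ for large $u$. We set $P_\infty=\R^N$. The \emph{length} of $\sP$ is $L=L(\sP)=\min\{u:P_u=\R^N\}$. There are $O((1+L)^N)$ flags of length $L$, because such a flag is determined by one of finitely many chains of subspaces and by at most $N$ indices at which it grows. To $\sP$ and $y$ we associate the flats
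\[
X_u=P_u^\perp,\qquad Y_u=V_{u+1}(y)^\perp\qquad(0\le u<L)
\]
and the numbers
\[
H(\sP,y)=\sum_{u=0}^{L-1}\kappa(X_u,Y_u),\qquad K(\sP,y)=\sum_{u=0}^{L-1}r(X_u,Y_u).
\]
All $X_u$ are nonzero. Since $\|y\|\ge1$, \eqref{scale} shows that $Y_u\ne0$ once $u$ exceeds a constant. Proposition \ref{values} and the definition of $p_\kappa$ therefore give
\begin{equation}\label{HK}
H(\sP,y)\ge\kappa_0L-C,\qquad K(\sP,y)\le p_\kappa H(\sP,y).
\end{equation}

The following identity is the key to the proof.

\begin{lemma}\label{hazard}
Let $\mathcal E_\sP$ be the event that $\alpha_j\in P_{u_j}$ for all $j$. Then $\PP(\mathcal E_\sP)=e^{-H(\sP,y)}$.
\end{lemma}

\begin{proof}
Put $\ell(\alpha)=\min\{u:\alpha\in P_u\}$ and, for $v\in Gy$,
\[
h(t,v)=\sum_{\alpha\in R_+}\kappa(\alpha)\big(\ell(\alpha)-s_v(\alpha)-t\big)_+ .
\]
The inequality $s_y(\alpha)\le u<\ell(\alpha)$ says that $\alpha\not\perp Y_u$ and $\alpha\not\perp X_u$. Hence $h(0,y)=H(\sP,y)$. Also $h(L,v)=0$.

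Call a jump with root $\beta$, at time $t$ from the state $v$, \emph{forbidden} if $\ell(\beta)-s_v(\beta)>t$. Then $\mathcal E_\sP$ is the event that no forbidden jump occurs. For noninteger $t$ the total rate of forbidden jumps is $-\partial_th(t,v)$. We claim that
\begin{equation}\label{invariant}
h(t,\sigma_\beta v)=h(t,v)\qquad\text{if }\ \ell(\beta)-s_v(\beta)\le t .
\end{equation}

Assume the claim for the moment. The process
\[
\one_{\{\text{no forbidden jump in }[0,t]\}}\exp\Big(-\int_0^t\partial_sh(s,y(s))\,ds\Big),
\]
where $\partial_s$ acts on the first variable, is a martingale with mean $1$. By \eqref{invariant}, on the event in the indicator the function $s\mapsto h(s,y(s))$ is continuous. So the exponential equals $e^{h(0,y)-h(t,y(t))}$ on that event. No jump after time $L$ is forbidden, and taking $t=L$ proves the lemma.

It remains to prove \eqref{invariant}. Write $s=s_v$, and let $\alpha'\in R_+$ be the root equal to $\pm\sigma_\beta\alpha$. The involution $\alpha\mapsto\alpha'$ preserves $\kappa$, and replacing $v$ by $\sigma_\beta v$ interchanges $s(\alpha)$ and $s(\alpha')$. The contribution of $\{\alpha,\alpha'\}$ to $h$ is therefore unchanged if $\ell(\alpha)=\ell(\alpha')$ or $s(\alpha)=s(\alpha')$.

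Suppose that both equalities fail. Each of $\alpha,\alpha'$ lies in the span of $\beta$ and the other one. Hence
\[
\ell(\alpha')\le\max\{\ell(\alpha),\ell(\beta)\},\qquad s(\alpha')\ge\min\{s(\alpha),s(\beta)\},
\]
and the same holds with $\alpha$ and $\alpha'$ interchanged. It follows that $\ell(\alpha),\ell(\alpha')\le\ell(\beta)$ and $s(\alpha),s(\alpha')\ge s(\beta)$. Since $\ell(\beta)-s(\beta)\le t$, the pair contributes $0$ to both sides of \eqref{invariant}.
\end{proof}

The jumps define the random subspaces $\Pi_u=\spn\{\alpha_j:u_j\le u\}$. If $\Pi_{L-1}\ne\R^N$, then $\mathcal E_\sP$ occurs for the flag $\sP=(\Pi_0,\dots,\Pi_{L-1},\R^N,\dots)$, which has length $L$. By Lemma \ref{hazard} and \eqref{HK}, this has probability $O((1+L)^Ne^{-\kappa_0L})$. So $\Pi=(\Pi_u)$ is almost surely a flag. Clearly $\{\Pi=\sP\}\subset\mathcal E_\sP$.

\subsection{Size and smoothness estimates}

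For a flag $\sP$ put $P_{-1}=0$, and let $\pi_u$ be the projection onto $P_u\ominus P_{u-1}$. Define
\[
\|\eta\|_\sP^2=\sum_{u=0}^Le^{2u}\|\pi_u\eta\|^2,\qquad B_\sP=\{\|\eta\|_\sP\le1\},\qquad
b_\sP(\eta)=\frac{(1+\|\eta\|_\sP)^{-N-1}}{|B_\sP|}.
\]
Then $\|\eta\|_\sP\le e^{\min(u,L)}\|\eta\|$ for $\eta\in P_u$, and
\begin{equation}\label{vol}
|B_\sP|\sim\exp\Big(-\sum_{u=0}^Lu\dim(P_u\ominus P_{u-1})\Big)=\exp\Big(-\sum_{u=0}^{L-1}\codim P_u\Big).
\end{equation}
A linear change of variables gives
\begin{equation}\label{bump}
\|b_\sP\|_{L^1(dx)}\sim1,\qquad\|b_\sP(\cdot+h)-b_\sP\|_{L^1(dx)}\lesssim\min\{1,e^L\|h\|\}.
\end{equation}

\begin{proposition}\label{size}
Let $0<\theta<1$ and $0<\varepsilon<\min\{1,\kappa_0\}$. The measure $\mu_y$ has a density $\rho_y$ which satisfies, uniformly for $y\in\A$,
\begin{gather}
\rho_y(\eta)\lesssim\sum_\sP(1+L(\sP))^{2N+1}e^{-\theta H(\sP,y)}\,b_\sP(\eta-y),\label{rho1}\\
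\|\rho_y(\cdot+h)-\rho_y\|_{L^1(dx)}\lesssim\|h\|^\varepsilon .\label{rho2}
\end{gather}
\end{proposition}

\begin{proof}
Put $\sn_L=1+\sum_je^{-(\lfloor t_j\rfloor-L)_+}$. The numbers of jumps in unit intervals are identically distributed Poisson variables. By Minkowski's inequality, $(\EE\,\sn_L^q)^{1/q}\le C_q(1+L)$ for $1\le q<\infty$. H\"older's inequality and Lemma \ref{hazard} give
\begin{equation}\label{moment}
\EE\big[\sn_L^{2N+1}\one_{\{\Pi=\sP\}}\big]\lesssim(1+L)^{2N+1}e^{-\theta H(\sP,y)},\qquad L=L(\sP).
\end{equation}

We condition on the sequence $(\lfloor t_j\rfloor,\alpha_j)_{j\ge1}$. It determines all $c_j$ and $u_j$, the flag $\Pi=\sP$, its length $L$, and $\sn=\sn_L$. Conditionally, the times in different intervals $[i,i+1)$ are independent, and the times in one interval are the order statistics of independent uniform variables.

Choose a set $J$ of $N$ indices such that $\{\alpha_j:j\in J,\ u_j\le u\}$ is a basis of $P_u$ for every $u$. Let $m$ be the number of jumps before time $L+1$. Then $m\le\sn$ and $J\subset\{1,\dots,m\}$.

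\emph{Step 1: the size estimate.} By \eqref{Z} and \eqref{level},
\begin{equation}\label{supp}
\|Z-y\|_\sP\lesssim\sum_je^{-(u_j-L)_+}\le\sn .
\end{equation}
Suppose that a unit interval contains $n$ times, of which $n'$ have their index in $J$. Their joint density is $n!$ on the ordered simplex, and $n!\le n^{n'}(n-n')!$. Hence the joint law of all times is at most $\sn^N$ times a product measure. One factor is a probability measure in $(t_j)_{j\notin J}$, and the other is Lebesgue measure on $\prod_{j\in J}[\lfloor t_j\rfloor,\lfloor t_j\rfloor+1)$.

Fix the times with $j\notin J$. The last expression in \eqref{Z} is an injective function of $(t_j)_{j\in J}$. By \eqref{level} and \eqref{vol} its Jacobian is
\[
|\det(\alpha_j)_{j\in J}|\prod_{j\in J}e^{-t_j}|c_j|\sim\prod_{j\in J}e^{-u_j}\sim|B_\sP| .
\]
So $Z$ has a conditional density bounded by $C\sn^N/|B_\sP|$. By \eqref{supp} this density is at most $C\sn^{2N+1}b_\sP(\eta-y)$. Taking expectations and using \eqref{moment}, we obtain \eqref{rho1}.

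\emph{Step 2: the smoothness estimate.} Condition also on the times $t_j$ with $j>m$. The vector $a=(e^{-t_1},\dots,e^{-t_m})$ has a density proportional to $\prod a_j^{-1}$ on the set $\Sigma$ defined by the order of the times and by their integer parts.

Write $h=\sum_{j\in J}d_jc_j\alpha_j$, and put $d_j=0$ for $j\notin J$. Replacing $a$ by $a+d$ replaces $Z$ by $Z-h$. By \eqref{level},
\[
|d_j|/a_j\le\lambda:=Ce^L\|h\|\qquad(a\in\Sigma).
\]
Suppose $\lambda\le1/2$, so that each time moves by at most $2\lambda$. Then $a+d\in\Sigma$ unless two of $t_1,\dots,t_m$, or one of them and an integer, are within $4\lambda$ of each other. This exception has probability $O(m^2\lambda)$. If $a$ and $a+d$ both lie in $\Sigma$, the density at $a+d$ is at least $(1+\lambda)^{-N}$ times the density at $a$.

Consequently the conditional laws of $Z$ and $Z-h$ differ by $O(\sn^2\lambda)$ in total variation. This also holds, trivially, for $\lambda>1/2$. The difference never exceeds $2$, so it is $O(\sn^2\lambda^\varepsilon)$. We now use \eqref{moment} with $\theta\kappa_0>\varepsilon$, together with \eqref{HK}, and get
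\[
\|\rho_y(\cdot+h)-\rho_y\|_{L^1(dx)}\lesssim\|h\|^\varepsilon\sum_{L\ge0}(1+L)^{3N+1}e^{(\varepsilon-\theta\kappa_0)L}\lesssim\|h\|^\varepsilon .
\]
This proves \eqref{rho2}.
\end{proof}

\subsection{Construction of the majorant}\label{majorant}

The bumps in \eqref{rho1} move with $y$, and we must count their essentially different positions. Fix a flag $\sP$ of length $L$. Divide $\A$ into classes $\mathcal Q$ according to the increasing sequence $(Y_0,\dots,Y_{L-1})$. There are $O((1+L)^N)$ classes, and $K(\sP,y)$ has a constant value $K(\sP,\mathcal Q)$ on each of them.

\begin{lemma}\label{cover}
For each class $\mathcal Q$ there is a set $\Gamma(\sP,\mathcal Q)$ of at most $Ce^{K(\sP,\mathcal Q)}$ points such that $\mathcal Q\subset\Gamma(\sP,\mathcal Q)+B_\sP$.
\end{lemma}

\begin{proof}
Put $Y_{-1}=0$ and $Y_L=\R^N$. For $0\le u\le L$ choose orthonormal bases of $Y_u\ominus Y_{u-1}$ and of $P_u\ominus P_{u-1}$, and give their elements the index $u$. This produces $2N$ unit vectors $v_i$ with indices $n_i$.

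By \eqref{scale}, the component of $y\in\mathcal Q$ in $Y_u\ominus Y_{u-1}\subset V_u(y)$ is $O(e^{-u})$. Therefore
\[
\mathcal Q+B_\sP\subset C\sum_{i=1}^{2N}[-1,1]\,e^{-n_i}v_i .
\]
The volume of a sum of segments $\sum_i[-1,1]w_i$ is $2^N\sum_S|\det(w_i)_{i\in S}|$, where $S$ runs over the sets of $N$ indices; see \cite{Sh}. If $(v_i)_{i\in S}$ is a basis, then at least $\codim(P_u+Y_u)$ of its members have index greater than $u$. Thus
\[
\sum_{i\in S}n_i\ge\sum_{u=0}^{L-1}\codim(P_u+Y_u)=\sum_{u=0}^{L-1}\big[\codim P_u-r(X_u,Y_u)\big].
\]
By \eqref{vol} we get $|\mathcal Q+B_\sP|\lesssim e^{K(\sP,\mathcal Q)}|B_\sP|$. Let $\Gamma(\sP,\mathcal Q)$ be a maximal subset of $\mathcal Q$ whose mutual $\|\cdot\|_\sP$-distances exceed $1$. The translates of $\frac12B_\sP$ by its points are disjoint subsets of $\mathcal Q+B_\sP$, and the lemma follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{major}}]
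Choose $p_\kappa/p<\theta<1$ and $0<\varepsilon<1$ with $2\varepsilon<(\theta-p_\kappa/p)\kappa_0$. By \eqref{rho1} and \eqref{HK},
\[
\rho_y(\eta)\lesssim\sum_\sP e^{-2\varepsilon L(\sP)}e^{-K(\sP,y)/p}\,b_\sP(\eta-y).
\]
Since $\sum_\sP e^{-2\varepsilon L(\sP)}\|b_\sP\|_{L^1(dx)}<\infty$, H\"older's inequality gives
\[
\Big(\int|F|\,d\mu_y\Big)^p\lesssim\sum_\sP e^{-2\varepsilon L(\sP)}e^{-K(\sP,y)}\int_{\|\eta\|\le2}|F(\eta)|^p\,b_\sP(\eta-y)\,d\eta .
\]
If $\|y-z\|_\sP\le1$, then $b_\sP(\eta-y)\lesssim b_\sP(\eta-z)$. So the right side is at most $C\int_{\|\eta\|\le2}|F|^p\Phi_0$, where
\[
\Phi_0(\eta)=\sum_\sP e^{-2\varepsilon L(\sP)}\sum_{\mathcal Q}e^{-K(\sP,\mathcal Q)}\sum_{z\in\Gamma(\sP,\mathcal Q)}b_\sP(\eta-z).
\]
This function does not depend on $y$. By Lemma \ref{cover} and \eqref{bump},
\begin{gather*}
\|\Phi_0\|_{L^1(dx)}\lesssim\sum_L(1+L)^{2N}e^{-2\varepsilon L}<\infty,\\
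\|\Phi_0(\cdot+h)-\Phi_0\|_{L^1(dx)}\lesssim\sum_L(1+L)^{2N}e^{-2\varepsilon L}(e^L\|h\|)^\varepsilon\lesssim\|h\|^\varepsilon .
\end{gather*}
Let $\Phi$ be a large constant times $\Phi_0$ times a nonnegative smooth cutoff which equals $1$ on $B(0,2)$ and is supported in $B(0,3)$. Then \eqref{dom} holds. The last display and \eqref{rho2} give \eqref{smooth}.
\end{proof}

\subsection{A lower bound}

We introduce the Euclidean averages
\[
A_yf(x)=\int f(x+\eta)\,d\mu_y(\eta).
\]

\begin{lemma}\label{lower}
Suppose that $1<p\le p_\kappa$, or that $1=p<p_\kappa$. There is $c\in(0,1/2)$ with the following property. For every $M>0$ there is a nonnegative $\phi\in C_c^\infty(B(0,1))$ with $\|\phi\|_{L^p(dx)}\le1/M$ such that $\sup_{\|y\|\le1/2}A_y\phi>M$ on at least half of $B(0,c)$.
\end{lemma}

\begin{proof}
Choose flats $X$ and $Y$ with $p_\kappa=d/k$, where $d=r(X,Y)$ and $k=\kappa(X,Y)$. Let $\pi$ be the projection onto the $d$-dimensional space $\pi_X(Y)\subset X$. Then $\pi(Y)=\pi(\R^N)$.

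Start the chain at $y\in Y$, $\|y\|\le1/2$. Call a jump \emph{bad} if $\alpha_j\not\perp X$ and $\alpha_j\not\perp y_{j-1}$. Before the first bad jump, the state is $gy$ for some $g\in G$ which fixes $X$ pointwise. Such a $g$ permutes the roots that are not orthogonal to $X$, so the rate of bad jumps is at most $k$. Hence, with probability at least $e^{-kt}$, we have $\pi y(s)=\pi y$ for all $s\le t$. In that case $\|\pi(Z-y)\|\le e^{-t}$. It follows that
\begin{equation}\label{mass}
\mu_y\{\eta:\|\pi(\eta-y)\|<2^{-n}\}\ge2^{-nk}\qquad(n\ge1).
\end{equation}

Consider the lower semicontinuous function
\[
F(x)=\one_{\{\|x\|<1\}}\sum_{n\ge1}\frac{2^{nk}}n\one_{\{\|\pi x\|<2^{-n}\}} .
\]
By our hypothesis on $p$, we have $\|F\|_{L^p(dx)}^p\lesssim\sum_nn^{-p}2^{n(kp-d)}<\infty$. If $c$ is small and $\|x\|<c$, there is $y\in Y$ with $\|y\|\le1/2$ and $\pi y=-\pi x$. Then \eqref{mass} gives $A_yF(x)\ge\sum_n1/n=\infty$. Now take a small multiple of $F$ and approximate it by an increasing sequence of nonnegative functions in $C_c^\infty(B(0,1))$. The lemma follows by monotone convergence.
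\end{proof}

\section{Littlewood--Paley Decomposition and Maximal Singular Integrals}

In this section we treat two settings at once.
\begin{itemize}
\item[(D)] $m(D)$ is a Dunkl multiplier, and $\|\cdot\|_p$ is the norm of $L^p(\omega)$.
\item[(F)] $m(D)$ is a Fourier multiplier, and $\|\cdot\|_p$ is the norm of $L^p(dx)$.
\end{itemize}
In both settings $E$ is the Dunkl kernel. Thus $E(y,iD)$ is $\tau_y$ in (D) and $A_y$ in (F).

\subsection{Shifted Littlewood--Paley operators}

Fix an integer $s>\bN$. For $1<p<\infty$ we have, in both settings,
\begin{equation}\label{mikhlin}
\|m(D)f\|_p\lesssim\max_{|\beta|\le s}\ \sup_{\xi\ne0}\|\xi\|^{|\beta|}|\partial^\beta m(\xi)|\ \|f\|_p .
\end{equation}
In (F) this is Mikhlin's theorem. In (D) it follows from the H\"ormander multiplier theorem of \cite{DH1}; see also \cite[Theorem 1.1]{CLWW}.

For a Schwartz function $m$ put $m_*f=\sup_{j\in\Z}|m(2^jD)f|$. Then
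\begin{equation}\label{mstar}
\|m_*f\|_p\le C_{m,p}\|f\|_p\qquad(1<p<\infty).
\end{equation}
Indeed, for $m(\xi)=e^{-\|\xi\|^2}$ this is Stein's maximal theorem \cite{S1}, because the heat semigroup is a symmetric Markov semigroup \cite{R1}. If $m(0)=0$, we apply \eqref{mikhlin} to $\sum_j\pm m(2^j\xi)$ and use Khintchine's inequality. This bounds $(\sum_j|m(2^jD)f|^2)^{1/2}$, and hence $m_*f$. The general case is a combination of these two.

Choose $\varphi\in C_c^\infty$ with $0\le\varphi\le1$, $\varphi(\xi)=1$ for $\|\xi\|\le1$, and $\varphi(\xi)=0$ for $\|\xi\|\ge2$. Put $\psi(\xi)=\varphi(\xi)-\varphi(2\xi)$ and
\[
m_{l,\eta}(\xi)=\begin{cases}e^{i\ip{\eta}{\xi}}\psi(2^{-l}\xi),&l\ge1,\\
(e^{i\ip{\eta}{\xi}}-1)\psi(2^{-l}\xi),&l\le0.\end{cases}
\]
By \eqref{rosler}, for $\xi\ne0$ we have the boundedly convergent expansion
\begin{equation}\label{expand}
E(y,i\xi)-\varphi(\xi)=\sum_{l\in\Z}\int m_{l,\eta}(\xi)\,d\mu_y(\eta).
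\end{equation}

\begin{lemma}\label{shift}
Let $1<p<\infty$ and $S_{l,\eta}f=\sup_{a\le b}\big|\sum_{j=a}^bm_{l,\eta}(2^jD)f\big|$.
\begin{itemize}
\item[(i)] If $l\le0$ and $\|\eta\|\le3$, then $\|S_{l,\eta}f\|_p\lesssim2^l\|f\|_p$.
\item[(ii)] If $l\ge1$, then $\|S_{l,\eta}f\|_p\lesssim(2+2^l\|\eta\|)^\vartheta\|f\|_p$. In {\rm(F)} this holds for every $\vartheta>0$. In {\rm(D)} it holds for $4/3\le p\le4$ with $\vartheta=4s|1/p-1/2|$.
\end{itemize}
\end{lemma}

\begin{proof}
For $n\in\{0,1,2\}$ let $W_n=\sum_{j\equiv n\ (\mathrm{mod}\ 3)}m_{l,\eta}(2^jD)$. The symbol of the $j$-th term is supported in $2^{l-j-1}\le\|\xi\|\le2^{l-j+1}$. Therefore, if $a\equiv n$, the part of the sum with $j\ge a$ equals $\varphi(2^{a-l-1}D)W_n$. Hence $S_{l,\eta}f\le2\sum_n\varphi_*(W_nf)$. By \eqref{mstar} it suffices to estimate $W_n$.

Part (i) follows at once from \eqref{mikhlin}. For (ii) put $\zeta=2^l\eta$, and note that $W_n$ has norm at most $1$ on $L^2$. In (D), \eqref{mikhlin} bounds its norms on $L^4$ and $L^{4/3}$ by $C(2+\|\zeta\|)^s$, and we interpolate.

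In (F), the $j$-th term has the convolution kernel $k_j(x)=t^{-N}\check\psi(x/t+\zeta)$, where $t=2^{j-l}$. It satisfies
\[
\int_{\|x\|>2\|h\|}|k_j(x-h)-k_j(x)|\,dx\lesssim\min\Big\{\frac{\|h\|}t,\ 1,\ \frac{(1+\|\zeta\|)t}{\|h\|}\Big\}.
\]
The sum over $j$ is $O(\log(2+\|\zeta\|))$. The Calder\'on--Zygmund theorem gives the same bound for the $L^p$ norm of $W_n$.
\end{proof}

\subsection{The main maximal inequality}

\begin{proposition}\label{master}
For a Schwartz function $f$ put
\[
\mathcal Gf=\sup_{y\in\A}\ \sup_{a\le b}\Big|\sum_{j=a}^b\big[E(2^jy,iD)-\varphi(2^jD)\big]f\Big| .
\]
In {\rm(F)}, $\mathcal G$ is bounded on $L^p$ for $\max\{1,p_\kappa\}<p<\infty$. In {\rm(D)}, if $p_\kappa<2$, then $\mathcal G$ is bounded on $L^p$ for all $p$ in an open interval containing $2$.
\end{proposition}

\begin{proof}
Fix $p_1>\max\{1,p_\kappa\}$. In (F) take $p_1<p$. In (D) take $p_1<2$ and consider only $p>p_1$. Let $\Phi$ and $\varepsilon$ be given by Theorem \ref{major} for the exponent $p_1$.

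For fixed $x,a,b$ put $F_l(\eta)=\sum_{j=a}^bm_{l,\eta}(2^jD)f(x)$. This is a bounded continuous function of $\eta$, and $|F_l(\eta)|\le S_{l,\eta}f(x)$. By \eqref{expand},
\[
\mathcal Gf(x)\le\sum_{l\in\Z}\mathcal G_lf(x),\qquad
\mathcal G_lf(x)=\sup_{y\in\A}\ \sup_{a\le b}\Big|\int F_l\,d\mu_y\Big| .
\]

If $l\le0$, then \eqref{dom} and H\"older's inequality give $(\mathcal G_lf)^p\lesssim\int(S_{l,\eta}f)^p\,\Phi(\eta)d\eta$. By Lemma \ref{shift}(i), $\|\mathcal G_lf\|_p\lesssim2^l\|f\|_p$.

Let $l\ge1$. Choose a Schwartz function $\chi$ with $\int\chi=0$ and with $\int\chi(h)e^{i\ip{h}{\xi}}dh=1$ on the support of $\psi$. Put $\chi_l(h)=2^{lN}\chi(2^lh)$. Then $F_l(\eta)=\int F_l(\eta+h)\chi_l(h)dh$. With $*$ denoting Euclidean convolution, we get
\[
\int F_l\,d\mu_y=\int F_l\,(\rho_y*\chi_l)\,d\eta,\qquad\|\rho_y*\chi_l\|_{L^1(dx)}\lesssim2^{-\varepsilon l}.
\]
The inequality follows from \eqref{smooth} and $\int\chi=0$.

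Put $q=p/p_1>1$ and $\Phi_l=\Phi*|\chi_l|$. We apply \eqref{dom} to $|F_l(\cdot+h)|^q$ and then H\"older's inequality in $h$. This gives
\[
\int|F_l|^q\,(\rho_y*|\chi_l|)\,d\eta\lesssim\Big(\int|F_l|^p\,\Phi_l\,d\eta\Big)^{1/p_1}.
\]
H\"older's inequality for the measure $|\rho_y*\chi_l|\,d\eta$ now yields
\[
\mathcal G_lf(x)\lesssim2^{-\varepsilon(1-p_1/p)l}\Big(\int S_{l,\eta}f(x)^p\,\Phi_l(\eta)\,d\eta\Big)^{1/p}.
\]
The right side no longer involves $y$, so we can integrate in $x$ and use Fubini's theorem. Each moment of $\Phi_l$ is bounded uniformly in $l\ge1$. Thus Lemma \ref{shift}(ii) gives
\[
\|\mathcal G_lf\|_p\lesssim2^{[\vartheta-\varepsilon(1-p_1/p)]l}\|f\|_p .
\]
In (F) the exponent is negative if $\vartheta$ is small. In (D) it is negative if $p$ is close to $2$. Summing over $l$ completes the proof.
\end{proof}

Every $y\ne0$ is of the form $2^jy'$ with $y'\in\A$, and every $\nu\in\mathcal N$ has total mass $0$. Hence
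\begin{equation}\label{reduce}
\sup_{y\in\R^N}|E(y,iD)f|\le\mathcal Gf+\varphi_*f,\qquad
\Big|\sum_{j=a}^b\int_\A E(2^jy,iD)f\,d\nu(y)\Big|\le\mathcal Gf .
\end{equation}

For the endpoint $p=1$ we need one more estimate.

\begin{lemma}\label{weak}
If $p_\kappa<1$, then $f\mapsto\sup_y|A_yf|$ is of weak type $(1,1)$ with respect to Lebesgue measure.
\end{lemma}

\begin{proof}
Take $\Phi$ from Theorem \ref{major} with $p=1$, and put $k_j(x)=2^{-jN}\Phi(-2^{-j}x)$. Then $\sup_y|A_yf|\le\sup_j|f|*k_j$. By \eqref{smooth} and the support condition on $\Phi$,
\[
\sum_j\int_{\|x\|>2\|h\|}|k_j(x-h)-k_j(x)|\,dx\lesssim\sum_{2^j>\|h\|/3}(2^{-j}\|h\|)^\varepsilon\lesssim1 .
\]
The operator $f\mapsto\sup_j|f*k_j|$ is bounded on $L^\infty$. Together with the last estimate this implies weak type $(1,1)$, by Zo's form of the Calder\'on--Zygmund theorem \cite{Z}.
\end{proof}

\section{Almost Everywhere Convergence and the Criterion for $L^2$ Boundedness}

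\subsection{Comparison with Euclidean averages}\label{compare}

We return to the Dunkl setting and put $U_\eta=e^{i\ip{\eta}{D}}$. By \eqref{rosler},
\begin{equation}\label{tauU}
\tau_yf(x)=\int U_\eta f(x)\,d\mu_y(\eta)
\end{equation}
for Schwartz functions $f$. Away from the walls, $U_\eta$ is close to a Euclidean translation. For a point $x_0$ with $\delta_0=\delta(x_0)>0$ put
\[
B_0=B(x_0,\delta_0/4),\qquad\mathcal O_0=\bigcup_{g\in G}B(gx_0,\delta_0/2).
\]
On $\mathcal O_0$ the density of $\omega$ is comparable to its value at $x_0$.

\begin{lemma}\label{duhamel}
If $f$ is a Schwartz function, $1\le p\le\infty$ and $\|\eta\|\le\delta_0/4$, then
\[
\|U_\eta f-f(\cdot+\eta)\|_{L^p(B_0,dx)}\lesssim\frac{\|\eta\|}{\delta_0}\|f\|_{L^p(\mathcal O_0,dx)} .
\]
\end{lemma}

\begin{proof}
The smooth function $u_t=U_{t\eta}f$ satisfies $\partial_tu_t=T_\eta u_t$. Differentiating $u_s(x+(t-s)\eta)$ in $s$, we obtain
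\begin{equation}\label{duh}
u_t(x)-f(x+t\eta)=\int_0^t\big[(T_\eta-\partial_\eta)u_s\big](x+(t-s)\eta)\,ds .
\end{equation}
For $0\le t\le1$ let $\mathcal O(t)=\bigcup_gB(gx_0,\delta_0/2-t\delta_0/4)$ and $a(t)=\|u_t\|_{L^p(\mathcal O(t),dx)}$. If $x\in\mathcal O(t)$ and $s\le t$, then $x+(t-s)\eta$ and all its reflections lie in $\mathcal O(s)$. On this set $|\ip{\alpha}{\cdot}|\ge\delta_0/2$ for every root $\alpha$.

So the right side of \eqref{duh} has norm at most $C\|\eta\|\delta_0^{-1}\int_0^ta(s)ds$ in $L^p(\mathcal O(t),dx)$. Gronwall's inequality gives $a(t)\lesssim a(0)$. The lemma now follows from \eqref{duh} with $t=1$.
\end{proof}

By \eqref{tauU} and Lemma \ref{duhamel},
\[
\|\tau_yf\|_{L^p(B_0,\omega)}\lesssim\|f\|_{L^p(\mathcal O_0,\omega)}\qquad\text{for }\|y\|\le\delta_0/4 .
\]
The sets $B_0\times B(0,\delta_0/4)$ cover $\mathcal D$. This gives the continuous extension $L^p(\omega)\to L^p_{\loc}(\mathcal D)$ used in the statement of Theorem \ref{local}.

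\subsection{Almost everywhere convergence}

\begin{proof}[{\bf Proof of Theorem \ref{local}}]
We divide the proof into three steps.

\emph{Step 1: {\rm(a)} implies {\rm(b)} and {\rm(c)}.} Let $p\ge1$ and $p>p_\kappa$, and fix $x_0$ as above. Put
\[
\mathcal Rf=\sum_{2^j\le\delta_0/8}\ \sup_{y\in\A}|\tau_{2^jy}f-A_{2^jy}f| .
\]
By \eqref{tauU} and \eqref{dom}, the $j$-th term at $x$ is at most
\[
\Big(\int_{\|\eta\|\le2}|U_{2^j\eta}f(x)-f(x+2^j\eta)|^p\,\Phi(\eta)\,d\eta\Big)^{1/p}.
\]
Lemma \ref{duhamel} therefore gives
\begin{equation}\label{rem}
\|\mathcal Rf\|_{L^p(B_0,dx)}\lesssim\sum_{2^j\le\delta_0/8}\frac{2^j}{\delta_0}\|f\|_{L^p(\mathcal O_0,dx)}\lesssim\|f\|_{L^p(\mathcal O_0,dx)} .
\end{equation}

Let $f_0$ be the product of $f$ and a smooth cutoff, with values in $[0,1]$, which equals $1$ on $B(x_0,3\delta_0/8)$ and is supported in $B(x_0,\delta_0/2)$. For $x\in B_0$ we have $\delta(x)/10\le\delta_0/8$, and $A_yf(x)=A_yf_0(x)$ whenever $\|y\|\le\delta_0/8$. Hence on $B_0$
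\[
\tau_*^{\loc}f\le\sup_y|A_yf_0|+\mathcal Rf,\qquad\mathcal T_*^{\loc}f\le\mathcal Gf_0+\mathcal Rf,
\]
where $\mathcal G$ is taken in the setting (F). If $p>1$, then Proposition \ref{master}, \eqref{reduce} and \eqref{rem} give
\[
\int_{B_0}\big(\tau_*^{\loc}f+\mathcal T_*^{\loc}f\big)^pd\omega\lesssim\int_{\mathcal O_0}|f|^pd\omega .
\]
If $p=1$, Lemma \ref{weak} and \eqref{rem} give the corresponding weak type estimate for $\tau_*^{\loc}$.

By Whitney's covering lemma we can choose countably many points $x_0$ so that the balls $B_0$ cover $\{\delta>0\}$ and the sets $\mathcal O_0$ have bounded overlap. Summation gives (b) and (c). It also gives the weak type $(1,1)$ estimate when $p_\kappa<1$.

\emph{Step 2: each of {\rm(b)} and {\rm(c)} implies {\rm(d)}.} Let $\nu_0$ be a probability measure on $\A$ whose density with respect to $\omega$ belongs to $C_c^\infty(\R^N)$. Then $m(\xi)=\int E(y,i\xi)d\nu_0(y)$ is a Schwartz function. Half the difference between the point mass at $y\in\A$ and $\nu_0$ belongs to $\mathcal N$. Therefore
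\begin{equation}\label{back}
\tau_*f\le2\mathcal T_*f+m_*f,\qquad
\sup_{\|y\|\le\delta(x)/20}|\tau_yf(x)|\le2\mathcal T_*^{\loc}f(x)+m_*f(x).
\end{equation}
So under either (b) or (c) the last supremum is of weak type $(p,p)$. By Step 1, this is also true for $p=1>p_\kappa$.

Given $f\in L^p(\omega)$, choose Schwartz functions $f_n$ with $\|f_n-f\|_{L^p(\omega)}\le4^{-n}$. By the Borel--Cantelli lemma, for almost every $x$ we have $f_n(x)\to f(x)$, and the continuous functions $y\mapsto\tau_yf_n(x)$ converge uniformly on $\|y\|\le\delta(x)/20$. For almost every $x$ the limit agrees with $\tau_yf(x)$ for almost every such $y$. It is continuous and equals $f(x)$ at $y=0$. This proves (d).

\emph{Step 3: {\rm(d)} fails if $1<p\le p_\kappa$ or $1=p<p_\kappa$.} We use a category argument, as in Banach's principle. Fix a ball $B$ whose closure does not meet the walls. For large $n$ and $x\in B$ put
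\[
\mathcal M_nf(x)=\esssup_{\|y\|\le1/n}|\tau_yf(x)| .
\]

We first show that there are $c_1,C_1>0$ with the following property. For every large $n$ and every $M>1$, some $f\in C_c^\infty$ satisfies
\begin{equation}\label{bad}
\|f\|_{L^p(\omega)}\le C_1/M,\qquad|\{x\in B:\mathcal M_nf(x)>M-1\}|\ge c_1 .
\end{equation}
Take $\phi$ from Lemma \ref{lower}. For small $t>0$ let
\[
f(x)=\sum_{z\in2t\Z^N\cap\frac12B}\phi\Big(\frac{x-z}t\Big),
\]
where $\frac12B$ is the concentric ball of half the radius. The number of terms is comparable to $t^{-N}$, and their supports are disjoint subsets of $B$. This gives the first inequality in \eqref{bad}. Next, $A_{ty}f(z+tx)\ge A_y\phi(x)$. Also, by Lemma \ref{duhamel} with $p=\infty$,
\[
|\tau_{ty}f-A_{ty}f|\le C_B\,t\,\|\phi\|_\infty\le1\qquad\text{on }B,\text{ for }\|y\|\le1/2,
\]
provided $t$ is small. So, for small $t\le1/n$, we have $\mathcal M_nf>M-1$ on at least half of each of the disjoint balls $B(z,ct)$. This proves \eqref{bad}.

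Now suppose that (d) holds, and consider the sets
\[
\mathcal K_n=\big\{f\in L^p(\omega):\ |\{x\in B:\mathcal M_nf(x)>n\}|\le c_1/3\big\}.
\]
If $f_i\to f$ in $L^p(\omega)$, then along a subsequence $\tau_yf_i(x)\to\tau_yf(x)$ for almost every $(x,y)\in B\times B(0,1/n)$. Along this subsequence $\mathcal M_nf\le\liminf_i\mathcal M_nf_i$ almost everywhere. By Fatou's lemma, $\mathcal K_n$ is closed.

By (d), $\mathcal M_nf\to|f|$ almost everywhere on $B$, so the sets $\mathcal K_n$ cover $L^p(\omega)$. By Baire's theorem some $\mathcal K_n$ contains a ball, say of radius $\varrho$. Every $f$ with $\|f\|_{L^p(\omega)}<\varrho$ is then a difference of two elements of $\mathcal K_n$, and hence
\[
|\{x\in B:\mathcal M_nf(x)>2n\}|\le2c_1/3 .
\]
This contradicts \eqref{bad} for large $M$. The proof of Theorem \ref{local} is complete.
\end{proof}

\subsection{The criterion for $L^2$ boundedness and its applications}

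\begin{proof}[{\bf Proof of Theorem \ref{global}}]
If $p_\kappa<2$, then Proposition \ref{master}, \eqref{reduce} and \eqref{mstar}, in the setting (D), show that $\tau_*$ and $\mathcal T_*$ are bounded on $L^p(\omega)$ for all $p$ near $2$. By \eqref{back} and \eqref{mstar}, (c) implies (b). Finally $\tau_*^{\loc}\le\tau_*$, so (b) implies (a) by Theorem \ref{local}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
Let $f$ be a Schwartz function. By \eqref{rosler}, all derivatives of $E(x,i\,\cdot)$ are bounded. Hence $y\mapsto\tau_yf(x)=\tau_xf(y)$ is a Schwartz function for each $x$. By Theorem \ref{global}, the map $f\mapsto(\tau_yf)_{y\in\R^N}$ extends to a bounded operator from $L^p(\omega)$ to $L^p(\omega;C_0(\R^N))$. This provides the required representatives. By Fatou's lemma, the bounds for $\tau_*$ and $\mathcal T_*$ remain valid for them.

Consider the integral in (i) truncated to $r_1<\|y\|<r_2$. Split this region into complete dyadic shells $2^j\A$ and at most two partial shells. The measure $\Omega(x,y)\|y\|^{-\bN}d\omega(y)$ is invariant under dilations of $y$, and its restriction to $\A$ is a bounded multiple of an element of $\mathcal N$. So every truncated integral is at most $C(\mathcal T_*f(x)+\tau_*f(x))$. The same argument applies to the Hilbert transform in (ii), with the image of $dt/t$ under $t\mapsto tv(x)$. The maximal function in (ii) is at most $\tau_*f(x)$.

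For Schwartz functions $f$ the principal values exist at every $x$, by the cancellation of the kernels and the smoothness and decay of $y\mapsto\tau_yf(x)$. Density and the maximal inequalities give their existence almost everywhere for every $f\in L^p(\omega)$.
\end{proof}

\end{document}
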